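# Error correction beyond half the minimum distance in a finite geometric model of space-time

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the finite geometric space-time of Lévay and Holweck, the messages are the $2^n+1$ Lagrangian subspaces obtained from the discrete phase space of $n$ qubits. They form a Desarguesian spread code of minimum distance $2n$. An explicit recovery formula was found in that model for $n=2$, and recovery through isotropic Schubert varieties was conjectured for general $n$. We extend the formula to every $n$ and prove the conjecture for these codes. Our main result goes past the radius of unique recovery. Over any field $GF(q)$ and for an arbitrary, even adversarial, error, the messages within distance $n+c$ can be located by a randomized algorithm in time $(qn)^{O(c+1)}$. For prime $n$ it returns their exact list. For composite $n$, where the list can be superpolynomial already for $c=0$, it returns individual messages and at most $n^2$ sublines that together cover the list. We also obtain worst-case list decoders for all Desarguesian spread codes and for one-dimensional Gabidulin codes.

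**Keywords:** Spread Codes, List Decoding, Plücker Map, Stabilizer States

## 1 Introduction

The idea that space-time protects information the way an error correcting code does has led to a number of toy models. In the model of Lévay and Holweck [1], a message is a maximal commuting set of $n$-qubit observables, taken from a partition of the "boundary" $PG(2n-1,2)$. The Plücker map sends it to a point of the "bulk". For two qubits a corrupted message is repaired by the formula $\mathcal F=JR\mathcal E$. For more qubits, Sections 4.7 and 5.1 of [1] ask for a similar formula and conjecture that the light cone structure of the bulk suffices for recovery. The scheme stops below distance $n$, which is half the minimum distance.

The decoders of Kötter and Kschischang [2], of Gorla, Manganiello and Rosenthal [3] and of Stokes [4] have the same limit. Past it one must allow a list of answers, and previous methods fall into two groups.

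The first group handles every error, but at a cost exponential in $n$. An example is the list decoder of Trautmann and Kuijper [5] for the closely related Gabidulin codes.

The second group is analysed for random errors. It includes the decoder of Renner et al. [6] and the generic rank decoder of Aragon et al. [7], whose estimated cost for a typical error of our code at distance $n+c$ is $q^c$ times a polynomial. Most recently, Franch, Li and Piccirillo [8] decoded Desarguesian spread codes beyond half the minimum distance, with small failure probability, when the inserted subspace is random.

There are also negative results. Subfields can make lists exponentially long [9], and maximum-likelihood decoding of one-dimensional Gabidulin codes is NP-hard [10].

We give a decoder that works for **every** error at distance $n+c$ and runs in polynomial time for each fixed $c$. To our knowledge no such guarantee was available for these codes at any distance greater than $n$. The starting point is an idea from the cryptanalysis of oil and vinegar signatures [11]: a random combination of forms may expose a vector of a hidden isotropic subspace. For structured errors this can fail. We show that, after a small extension of the scalars, it can fail only because of a subfield, and that the subfield then provides another way to decode.

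The paper is organized as follows. Section 2 fixes the setting. Section 3 treats distances below $n$ and answers the two questions of [1]. Section 4 contains the main theorem and its proof, and Section 5 our conclusions. Two calculations are placed in Appendices.

## 2 Observables, spreads and recovery matrices

Let $n\ge2$, $F=GF(q^n)$ and $V=F^2$, regarded as a vector space over $GF(q)$. Unless another field is indicated, $\dim$ means vector space dimension over $GF(q)$. For $q=2$, $V$ is the discrete phase space of [12], and its vectors label $n$-qubit Pauli observables up to sign.

The **messages** are the $q^n+1$ subspaces $Fv$, $v\neq0$. They form the spread obtained by field reduction in Section 4.2 of [1]. Put

$$\omega\big((x,y),(x',y')\big)=xy'-x'y,\qquad R_\lambda(v,w)={\rm Tr}\big(\lambda\,\omega(v,w)\big),\quad\lambda\in F .$$

The form $J=R_1$ is the symplectic form, which for qubits records commutation. We call the alternating forms $R_\lambda$, and their matrices, **recovery matrices**. All of them vanish on every message.

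An error is a subspace $E\subseteq V$. Its distance [2] from a message $M$ is

$$d(E,M)=n-\epsilon(E,M),\qquad \epsilon(E,M)=2\dim(E\cap M)-\dim E. \tag{1}$$

We call $\epsilon$ the **excess**. Distinct messages intersect trivially, so at most one has positive excess. Since $M^\perp=M$ with respect to $J$, we also have

$$d(E^\perp,M)=d(E,M). \tag{2}$$

For a subspace $X$ write

$${\rm rad}_\lambda X=\{v\in X: R_\lambda(v,X)=0\}.$$

For a field $L\supseteq GF(q)$ write $X_L=X\otimes_{GF(q)}L$. Traces and forms are extended $L$-linearly, so that $R_\lambda$ is defined on $V_L$ for $\lambda\in F_L$. The algebra $F_L$ need not be a field.

## 3 Error correction below half the minimum distance

### 3.1 The recovery formula

Consider two qubits first. A plane error is the set of observables commuting with one observable $\mathcal E$, and its radical with respect to $J$ is the point $\mathcal E$. Taking a radical thus turns a plane error into a point error.

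The same operation helps in general. Let $X'={\rm rad}_\lambda X$. The image of $X\cap M$ in the nondegenerate alternating space $X/X'$ is totally isotropic, so it has at most half the dimension of that space. This says that

$$\epsilon({\rm rad}_\lambda X,M)\ge\epsilon(X,M)\quad\text{for every message }M. \tag{3}$$

Choose a basis $\lambda_1,\dots,\lambda_n$ of $F$ and set

$$E_0=E,\qquad E_i={\rm rad}_{\lambda_i}E_{i-1}. \tag{4}$$

Every $R_{\lambda_i}$ vanishes on $E_n$, hence so does $\omega$. Therefore $E_n$ lies in a single message. If $d(E,M)<n$, then $E_n\cap M\ne0$ by (3), and so $0\neq E_n\subseteq M$.

Since $R_\lambda(v,w)=J(v,\lambda w)$, the matrix $J^{-1}R_\lambda$ is multiplication by $\lambda$. Thus, for any nonzero $\mathcal E\in E_n$,

$$M={\rm span}\{J^{-1}R_{\lambda_1}\mathcal E,\dots,J^{-1}R_{\lambda_n}\mathcal E\}. \tag{5}$$

Eqs. (4)–(5) correct every error of distance less than $n$ in polynomial time. For $q=n=2$, with the canonical matrix $J=J^{-1}$, Eq. (5) is the formula $\mathcal F=JR\mathcal E$.

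### 3.2 Recovery in the bulk

Let $\mathcal P_U\in\wedge^nV$ be the Plücker vector of an $n$-dimensional subspace $U$. Let $\Delta$ be the span of the codewords, that is, of the Plücker vectors of all messages.

Following [4], let $\Sigma_s(E)$ be the span of the $\mathcal P_U$ with $\dim(U\cap E)\ge s$. Let $\Sigma^0_s(E)$ be the span obtained when $U$ is also required to be Lagrangian. This is the isotropic version proposed in [1]. For two qubits and a point error, $\Sigma^0_1(E)$ is a light ray.

In Appendix A we prove that if $d(E,M)<n$ and $t=\dim(E\cap M)$, then

$$\Sigma^0_t(E)\cap\Delta=\Sigma_t(E)\cap\Delta=\langle\mathcal P_M\rangle,\qquad \Sigma_s(E)\cap\Delta=0\quad(s>t). \tag{6}$$

The receiver therefore takes the largest $s$ for which $\Sigma^0_s(E)$ meets $\Delta$ nontrivially, and the intersection is the codeword. This proves the conjecture of [1] for the code variety constructed there, for errors both smaller and larger than a message. The search for a separable vector inside the intersection, which is part of the procedure in [1], turns out to be unnecessary.

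## 4 Error correction beyond half the minimum distance

### 4.1 Lists and sublines

Appendix D of [1] exhibits a three-qubit line error at distance $3$ from three different messages. In such a situation the receiver should find the list

$$\mathcal L_c(E)=\{M: d(E,M)\le n+c\},\qquad c=0,1,2,\dots$$

If $\dim E\le c$ or $\dim E\ge2n-c$, every message belongs to it, so we exclude these cases.

Let $F'$ be a proper subfield of $F$ containing $GF(q)$, and let $v_1,v_2$ be an $F$-basis of $V$. The $|F'|+1$ messages $Fv$ with $0\ne v\in F'v_1+F'v_2$ form a **subline**, which is specified by the triple $(F',v_1,v_2)$. Let $\delta$ be the largest proper divisor of $n$, so that $\delta=1$ for prime $n$.

> **THEOREM.** Let $c<\dim E<2n-c$. A randomized algorithm with expected running time $(qn)^{O(c+1)}$ outputs a set of messages and at most $n^2$ sublines, which together contain $\mathcal L_c(E)$ with probability at least $1-2^{-n}$. For prime $n$ no sublines occur. For every $n$ the exact list is obtained, with the same probability, in expected time $q^\delta(qn)^{O(c+1)}$.

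The implied constants are absolute, and the probability is only over the choices made by the algorithm. The field $F$ is given by an irreducible polynomial.

Two simple examples explain the form of the statement.

- The error $E=GF(q^\delta)^2$ has $q^\delta+1$ messages at distance $n$. For composite $n$ we have $\delta\ge\sqrt n$, so a polynomial time decoder must describe some messages collectively.
- Let $X\subseteq F$ have dimension $c+2\le n$, and let $E=\{(x,x^q):x\in X\}$. Non-proportional $x$ give different slopes $x^{q-1}$. Hence $(q^{c+2}-1)/(q-1)$ messages lie at distance $n+c$, and the running time must be exponential in $c$.

In particular, for $q\ge n$ and $c\le n-2$ our running time is polynomial in the largest possible size of the list.

### 4.2 Finding a vector of the message in a radical

By (2) we may assume $k=\dim E\le n$. A message of positive excess is found by Section 3.1. So fix $M\in\mathcal L_c(E)$ with

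$$\epsilon(E,M)=-c',\qquad 0\le c'\le c .$$

For the analysis only, use $SL(2,F)$ to arrange that $M=F\times0$. Write $E\cap M=A\times0$, and let $B\subseteq F$ be the projection of $E$ onto the second coordinate. Put

$$t=\dim A,\qquad \rho=\dim B=k-t=t+c'.$$

Since $c<k\le n$, we have $t\ge1$ and $\rho<n$.

For $\lambda\in F_L$ consider the pairing

$$A_L\times B_L\to L,\qquad (a,b)\mapsto{\rm Tr}(\lambda ab). \tag{7}$$

Denote its left and right kernels by $A_\lambda$ and $B_\lambda$, so that $\dim_LB_\lambda=\dim_LA_\lambda+c'$. Now $R_\lambda\big((a,0),(z,b)\big)={\rm Tr}(\lambda ab)$. Hence ${\rm rad}_\lambda E_L$ meets $M_L$ exactly in $A_\lambda\times0$, and its second coordinates lie in $B_\lambda$. We obtain

$$A_\lambda\times0\subseteq{\rm rad}_\lambda E_L,\qquad \dim_L{\rm rad}_\lambda E_L\le2\dim_LA_\lambda+c'. \tag{8}$$

If $A_\lambda$ is nonzero but small, a search through the radical finds a nonzero vector of $M_L$. Expanding it in a basis of $L$ over $GF(q)$, any nonzero component is a vector of $M$, and determines $M$.

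The difficulty is to show that such $\lambda$ are frequent. This is not always true. If $A=B$ is a subfield of degree $e$ and $\lambda\in F$, the pairing (7) is either nondegenerate or zero, and it is zero only with probability $q^{-e}$. The next two subsections show that, over a sufficiently large $L$, only a subfield can cause such behaviour.

### 4.3 A generic recovery matrix

Choose a basis $a_1,\dots,a_t$ of $A$, and a basis $\mu_1,\dots,\mu_{n-\rho}$ of $\{\mu\in F:{\rm Tr}(\mu B)=0\}$. Let $L_0=GF(q)(\xi,\eta)$ be the field of rational functions in indeterminates $\xi_i,\eta_j$.

The algebra $F_{L_0}=F(\xi,\eta)$ is a field. It is Galois over $L_0$ with the same group as $F$ over $GF(q)$, so its intermediate fields are the $F'_{L_0}$ with $F'$ a subfield of $F$ containing $GF(q)$. Put

$$x=\sum_i\xi_ia_i,\qquad \mu=\sum_j\eta_j\mu_j,\qquad \lambda=\mu/x,\qquad u=\dim_{L_0}A_\lambda . \tag{9}$$

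Since $x\in A_\lambda$, we have $u\ge1$.

> **LEMMA.** There is a proper subfield $F'$ of $F$, of degree $e\ge1$ over $GF(q)$, such that $A_\lambda\subseteq xF'_{L_0}$ and $e$ divides $u+c'$. In particular $u\le e$, and $u=1$ when $n$ is prime.

The proof is a differential version of Flanders' argument on matrices of maximal rank [13]. Let $\partial$ be a partial derivative with respect to one of the indeterminates. It commutes with the trace and preserves $A_{L_0}$ and $B_{L_0}$.

Take $a\in A_\lambda$ and $b\in B_\lambda$, and differentiate ${\rm Tr}(\lambda ab)=0$. The terms containing $\partial a$ and $\partial b$ vanish, because $b$ and $a$ lie in the respective kernels. What remains is

$${\rm Tr}\big((\partial\lambda)\,ab\big)=0 .$$

Taking $\partial=\partial/\partial\eta_j$ gives ${\rm Tr}(\mu_j\,ab/x)=0$ for all $j$, which means that $ab/x\in B_{L_0}$. Taking $\partial=\partial/\partial\xi_i$ gives ${\rm Tr}(\lambda a_i\,ab/x)=0$ for all $i$, which now means that $ab/x\in B_\lambda$. Therefore

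$$x^{-1}A_\lambda\subseteq H=\{h\in F_{L_0}:hB_\lambda\subseteq B_\lambda\}.$$

The set $H$ is a subalgebra of a finite field extension of $L_0$, hence a field. So $H=F'_{L_0}$ for some subfield $F'$, of degree $e$ say. The nonzero space $B_\lambda$ is a vector space over $H$. Thus $e$ divides $u+c'$, and $e\le u+c'\le\rho<n$. This proves the Lemma.

### 4.4 Returning to a finite field

Let $Q$ be the least power of $q$ with $Q\ge2n^2$, so that $Q<2qn^2$. Put $L=GF(Q)$. With $u$ as in (9), we show that for a uniformly random $\lambda\in F_L$,

$$\Pr\big[\dim_LA_\lambda=u\big]\ge\tfrac12\,Q^{-c'-u}. \tag{10}$$

The norm $N(x)$ is a polynomial of degree $n$ in $\xi$, and $N(x)/x$ has coordinates of degree $n-1$. Hence the matrix of (7) at $\mu N(x)/x$ has polynomial entries of degree $n$ in $(\xi,\eta)$. Its rank over $L_0$ is $t-u$.

Let $D$ be the product of $N(x)$ and a nonzero minor of order $t-u$, the empty minor being $1$. Then $D\ne0$ and

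$$\deg D\le n(t-u)+n\le n^2 .$$

By the Schwartz–Zippel lemma, a nonzero polynomial of degree at most $n^2$ vanishes on at most a fraction $n^2/Q$ of the points over $L$. So $D$ is nonzero at no fewer than $\frac12Q^{t+n-\rho}$ values of $(\xi,\eta)$.

At each of these values $x$ is invertible in $F_L$, and (7) has rank exactly $t-u$ for $\lambda=\mu/x$. Indeed, our minor is nonzero there, while all larger minors vanish identically.

A given such $\lambda$ comes from at most $Q^u$ values, since $x\in A_\lambda$ and $\mu=\lambda x$. We obtain at least $\frac12Q^{n-c'-u}$ distinct elements out of the $Q^n$ in $F_L$, which is (10).

If $u\le4c+1$, Eqs. (8) and (10) show that with probability at least $\frac12Q^{-5c-1}$ the radical has dimension at most $9c+2$ and contains a nonzero vector of $M_L$. By the Lemma, this covers every message under consideration when $n$ is prime.

### 4.5 The case of a large subfield

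Suppose now that $u\ge4c+2$, and let $F'$ and $e$ be as in the Lemma. Then $e\ge u$, and $u+c'$ is a positive multiple of $e$ smaller than $2e$. Consequently

$$e=u+c'>4c+1,\qquad A_\lambda\text{ has codimension }c'\text{ in }xF'_{L_0}. \tag{11}$$

We use $F'$ to replace $E$ by an error that is closer to $M$. Consider the bijection

$$V\otimes_{GF(q)}F'\to V^e,\qquad v\otimes h\mapsto(hv,h^qv,\dots,h^{q^{e-1}}v).$$

For a subspace $X\subseteq V$ let $\tilde X$ be the image of $X\otimes F'$. For $0\le j<e$ define

$$X^{(j)}=\{w_j:(w_0,\dots,w_j,0,\dots,0)\in\tilde X\}. \tag{12}$$

Each $X^{(j)}$ is an $F'$-subspace of $V$, computable by linear algebra. These spaces are the successive quotients of a filtration of $X\otimes F'$. Moreover, the Frobenius automorphism of the second tensor factor preserves $\tilde X$ and shifts its coordinates cyclically. It follows that

$$\sum_j\dim_{F'}X^{(j)}=\dim X,\qquad X^{(0)}\subseteq X^{(1)}\subseteq\dots\subseteq X^{(e-1)}. \tag{13}$$

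As $M$ is an $F'$-subspace, $(E\cap M)^{(j)}\subseteq E^{(j)}\cap M$. Applying (13) to both $E$ and $E\cap M$ gives

$$\sum_{j=0}^{e-1}\frac{\epsilon(E^{(j)},M)}{e}\ \ge\ 2t-k\ \ge\ -c, \tag{14}$$

and every summand is an integer.

Next we check that

$$0\ne E^{(j)}\ne V\qquad\text{for }c\le j\le2c. \tag{15}$$

If $E^{(j)}=V$ for some $j\le2c$, then (13) gives $k\ge(e-j)\,2n/e>n$, a contradiction.

For the other half of (15), identify $M$ with $F$ and extend scalars to $L_0$. By (11), the image of $A_\lambda\otimes F'$ has $L_0$-codimension $c'e$ in $(xF'_{L_0})^e$. It therefore meets the subspace supported on the first $c+1$ coordinates, which has dimension $(c+1)e$. Dimensions of intersections do not change under extension of scalars. So $\tilde A$ itself contains a nonzero vector supported on those coordinates. Together with (13), this gives $E^{(j)}\neq0$ for $j\ge c$.

There are now two possibilities.

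- Some $E^{(j)}$ has positive excess for $M$. Then Section 3.1 recovers $M$ from it.
- No summand in (14) is positive. Then at most $c$ are negative, so one of the $c+1$ spaces in (15) has excess zero.

In the second case $M$ is at distance exactly $n$ from a known subspace $X\ne0,V$. Appendix B shows that, in expected polynomial time, all messages at that distance from $X$ can be confined to at most two messages or to one subline.

### 4.6 The algorithm

After replacing $E$ by $E^\perp$ if necessary, the receiver carries out three steps.

1. Apply (4)–(5) to $E$, and record the result if $E_n\neq0$.
2. Choose $O(Q^{5c+1}n\log q)$ independent random elements $\lambda\in F_L$. Whenever ${\rm rad}_\lambda E_L$ has dimension at most $9c+2$, run through its nonzero vectors. For each one, take a nonzero component $v\in E$ and record $Fv$.
3. For every divisor $1<e<n$ of $n$, compute the spaces (12) for the subfield of degree $e$. Apply (4)–(5) and Appendix B to each $E^{(j)}\ne0,V$, and record the results.

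Let $M\in\mathcal L_c(E)$. If its excess is positive, Step 1 finds it. If not, and $u\ge4c+2$, Step 3 covers it. In the remaining case, each trial of Step 2 finds it with probability at least $\frac12Q^{-5c-1}$. With a suitable constant in the number of trials, it is missed with probability at most $2^{-n}/(q^n+1)$. A union bound over all messages gives the stated success probability.

Step 2 takes $Q^{14c+3}$ times a polynomial in $n$ and $\log q$. The other steps take expected polynomial time. Step 3 produces at most $n^2$ sublines and is empty for prime $n$.

Finally, a subline has at most $q^\delta+1$ members, and the distance of a candidate from $E$ is one rank computation. Testing all candidates gives the exact list. This completes the proof of the Theorem.

### 4.7 Other spread codes and Gabidulin codes

The codewords of a general Desarguesian spread code are the one-dimensional $F$-subspaces of $F^r$. Let $E\subseteq F^r$ satisfy $c<\dim E<2n-c$, and let $d(E,M)\le n+c$. Then $E\cap M\neq0$, and $\rho=\dim E/(E\cap M)<n$.

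Choose a uniformly random $F$-linear map $\pi:F^r\to F^2$. It is nonzero on $M$ with probability at least $3/4$. Given this, each of the $(q^\rho-1)/(q-1)$ projective points of $E/(E\cap M)$ is mapped into $\pi M$ with probability $q^{-n}$. Hence, with probability at least $3/8$, the map $\pi$ is injective on $M$ and

$$E\cap\pi^{-1}(\pi M)=E\cap M .$$

In this event $\pi$ is injective on $E$, and $d(\pi E,\pi M)=d(E,M)$.

Whenever $\pi$ is injective on $E$, we list decode $\pi E$. For each answer $\bar M$ we test the codeword generated by a nonzero vector of $E\cap\pi^{-1}(\bar M)$. After $O(rn\log q)$ repetitions the exact list is found with probability at least $1-2^{-n}$, in expected time $q^\delta(qn)^{O(c+1)}r^{O(1)}$.

Next let $g\in F^\ell$ have linearly independent entries, and let $y\in F^\ell$ be a received word for the Gabidulin code $\{ag:a\in F\}$. The span $E$ of the pairs $(g_i,y_i)$ satisfies

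$$d\big(E,F(1,a)\big)=n+2\,{\rm rank}(y-ag)-\ell .$$

For $c<\ell$, the Theorem therefore list decodes this code up to rank distance $(\ell+c)/2$.

## 5 Conclusions

### 5.1 Summary of results

The recovery matrices of the two-qubit model extend to any number of qubits. Below distance $n$ they give the explicit decoder (4)–(5), and the isotropic Schubert varieties single out the codeword by linear algebra alone, Eq. (6). The same matrices, with coefficients in a small extension field, locate the messages within distance $n+c$ of an arbitrary error in polynomial time for every fixed $c$. Subfields are the only obstacle, and they are handled by returning sublines.

### 5.2 Comments

For qubits the list has a direct meaning. Suppose that $E$ is Lagrangian and labels a stabilizer state. Measuring this state in the basis of a message $M$ gives a uniform distribution on $2^{n-\dim(E\cap M)}$ outcomes, with entropy $d(E,M)/2$. The Theorem thus finds, among the $2^n+1$ mutually unbiased bases, those in which the state has entropy at most $(n+c)/2$, without examining the bases one by one.

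Our results have limits. They concern Desarguesian spreads only. A subline returned for composite $n$ may include messages outside the list. We also leave open whether the factor $n^{O(c)}$ can be replaced by a fixed polynomial in $n$, which for qubits would allow $c$ to grow like $\log n$.

## 6 Appendices

### 6.1 Appendix A: Proof of Eq. (6)

Take $M=F\times0$, and define $A$, $B$, $t$ and $\rho$ as in Section 4.2. This time $\rho<t\le n$.

We use the decomposition behind the code variety of [1], see also [14]:

$$V_F=\bigoplus_{i\in\mathbb Z_n}V_i,\qquad (x,y)\mapsto\sum_i\big(x^{q^i}m_i+y^{q^i}f_i\big),$$

where $m_i,f_i$ is a basis of $V_i$. Each message, after extension to $F$, is spanned by one vector from each $V_i$. So every $\psi\in\Delta_F$ is a combination of monomials containing exactly one of $m_i,f_i$ for each $i$. The codeword $\mathcal P_M$ is proportional to $m_0\wedge\dots\wedge m_{n-1}$.

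If $\dim(U\cap E)\ge t$, then $\dim(E+U)/U\le\rho$. Consequently every $\psi\in\Sigma_t(E)$ satisfies

$$\zeta\wedge\psi=0\qquad\text{for all }\zeta\in\wedge^{\rho+1}E_F. \tag{16}$$

Let $\psi\in\Sigma_t(E)\cap\Delta$, and suppose that a monomial $\nu$ containing some $f_j$ occurs in $\psi$. Put $I=\{j,j+1,\dots,j+\rho\}$. Let $S$ be the set of $i\in I$ for which $\nu$ contains $m_i$. Note that $j\notin S$.

We need Moore's determinant criterion [15, Lemma 3.51]. If $z_1,\dots,z_s\in F$ are independent over $GF(q)$, the matrix $(z_l^{q^i})$, with $i$ running through $s$ consecutive values, is invertible. Apply it to $\rho+1$ independent elements of $A$, and to a basis of $B$. This shows that the projection of $E_F$ onto $\bigoplus_{i\in I}V_i$ contains

- the vectors $m_i$ for $i\in I$, and
- vectors $f_i+\gamma_if_j$, with $\gamma_i\in F$, for $i\in I\setminus\{j\}$.

Lift to $E_F$ the vectors $m_i$ with $i\in I\setminus S$ and the vectors $f_i+\gamma_if_j$ with $i\in S$. Let $\zeta$ be the wedge product of these lifts. Its component of degree one in each $V_i$, $i\in I$, is

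$$\zeta_0=\pm\bigwedge_{i\in I\setminus S}m_i\wedge\bigwedge_{i\in S}f_i .$$

Since $\psi$ has degree one in every $V_i$, Eq. (16) implies $\zeta_0\wedge\psi=0$. But multiplication by $\zeta_0$ kills the monomials that differ from $\nu$ on $I$, and sends the others to independent monomials. Hence $\nu$ cannot occur. No $f_j$ appears in $\psi$, so $\psi\in\langle\mathcal P_M\rangle$.

As $\mathcal P_M\in\Sigma_t^0(E)\subseteq\Sigma_t(E)$, the first part of (6) follows. For $s>t$, the space $\Sigma_s(E)\subseteq\Sigma_t(E)$ is annihilated by $\wedge^\rho E$, whereas $\mathcal P_M$ is not. This gives the second part.

### 6.2 Appendix B: Messages at distance exactly $n$

Let $X\neq0,V$ be a subspace. We look for the messages of excess zero. If $\dim X$ is odd, or if $X$ lies in a message, there are none. Otherwise write $\dim X=2s$ with $0<s<n$.

We use linearized interpolation as in [2]. A similar reduction to a single projective equation is used for twisted Gabidulin codes in [16].

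Let $v^{[i]}$ denote the coordinatewise $q^i$-th power of $v$. Consider the maps

$$\Phi(v)=\sum_{i=0}^s\phi_i(v^{[i]}),$$

where the $\phi_i$ are $F$-linear functionals on $F^2$. They depend on $2s+2$ coefficients, and vanishing on $X$ imposes at most $2s$ linear conditions. Choose two independent solutions $\Phi$ and $\Psi$, with components $\phi_i$ and $\psi_i$.

Suppose that $Fm$ meets $X$ in dimension $s$. The polynomials $\Phi(zm)$ and $\Psi(zm)$ in $z$ have degree at most $q^s$ and share $q^s$ roots, so they are linearly dependent. Hence for all $i\neq j$,

$$C_{ij}(m^{[i]},m^{[j]})=0,\qquad C_{ij}=\phi_i\otimes\psi_j-\psi_i\otimes\phi_j. \tag{17}$$

At least one of the bilinear forms $C_{ij}$ is nonzero. To see this, note that $\Phi$ has at least two nonzero components $\phi_i$ and $\phi_l$, since $X$ does not lie in a message. If $C_{il}=0$, then $\psi_i=\gamma\phi_i$ for some $\gamma\in F$. The vanishing of every $C_{ij}$ would then force $\Psi=\gamma\Phi$.

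Choose $i<j$ with $C_{ij}\ne0$, and set $w=m^{[i]}$. Eq. (17) becomes $C_{ij}(w,w^\sigma)=0$, where $\sigma:z\mapsto z^{q^{j-i}}$ has order $g>1$. If $C_{ij}$ has rank one, it factors, and there are at most two projective solutions. Otherwise the equation says that $Fw$ is invariant under a known bijective $\sigma$-semilinear map $\Theta$.

Such a line is an eigenline of the $F$-linear map $\Theta^g$. If $\Theta^g$ is not scalar, there are at most two of them, and they are found by solving a quadratic equation.

If $\Theta^g=\kappa$ is scalar, then $\kappa$ belongs to the fixed field $F''$ of $\sigma$. Choose $\theta\in F$ whose norm $N(\theta)$ down to $F''$ equals $\kappa^{-1}$. Then $(\theta\Theta)^g=1$. By Galois descent, the fixed vectors of $\theta\Theta$ form a two-dimensional $F''$-space spanning $V$ over $F$, and every invariant line contains a nonzero fixed vector. The solutions $Fw$ thus form a subline, computable by linear algebra. Undoing the Frobenius power gives a subline containing the required messages.

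It remains to find $\theta$. For a random nonzero $y\in F$, the element $(\kappa N(y))^{-1}$ equals $z^g$ for some $z\in F''$ with probability at least $1/g$. Standard randomized root finding gives $z$, and we take $\theta=yz$. The whole procedure runs in expected time polynomial in $n$ and $\log q$.

## References

[1] P. Lévay and F. Holweck, *A finite geometric toy model of space-time as an error correcting code*, arXiv:1812.07242.

[2] R. Kötter and F. R. Kschischang, *Coding for errors and erasures in random network coding*, IEEE Trans. Inf. Theory **54**, 3579 (2008).

[3] E. Gorla, F. Manganiello and J. Rosenthal, *An algebraic approach for decoding spread codes*, arXiv:1107.5523.

[4] K. Stokes, *Geometric decoding of subspace codes with explicit Schubert calculus applied to spread codes*, arXiv:1610.02022.

[5] A.-L. Trautmann and M. Kuijper, *Gabidulin decoding via minimal bases of linearized polynomial modules*, arXiv:1408.2303.

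[6] J. Renner, T. Jerkovits, H. Bartz, S. Puchinger, P. Loidreau and A. Wachter-Zeh, *Randomized decoding of Gabidulin codes beyond the unique decoding radius*, arXiv:1911.13193.

[7] N. Aragon, P. Gaborit, A. Hauteville and J.-P. Tillich, *A new algorithm for solving the rank syndrome decoding problem*, Proc. IEEE ISIT (2018).

[8] E. Franch, C. Li and A. Piccirillo, *Decoding Desarguesian spread codes beyond half minimum distance*, arXiv:2607.16890.

[9] N. Raviv and A. Wachter-Zeh, *Some Gabidulin codes cannot be list decoded efficiently at any radius*, arXiv:1501.04272.

[10] P. Gaborit, *Maximum-likelihood decoding of Gabidulin codes is NP-hard even in dimension one*, arXiv:2610.34404.

[11] A. Kipnis and A. Shamir, *Cryptanalysis of the oil and vinegar signature scheme*, CRYPTO 1998; A. Kipnis, J. Patarin and L. Goubin, *Unbalanced oil and vinegar signature schemes*, EUROCRYPT 1999.

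[12] K. S. Gibbons, M. J. Hoffman and W. K. Wootters, *Discrete phase space based on finite fields*, Phys. Rev. A **70**, 062101 (2004).

[13] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. **37**, 10 (1962).

[14] G. Lunardon, *Normal spreads*, Geom. Dedicata **75**, 245 (1999).

[15] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press (1997).

[16] W. K. Kadir and C. Li, *On decoding additive generalized twisted Gabidulin codes*, Cryptogr. Commun. **12**, 987 (2020).
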